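\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\loc}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\id}{{\rm id}}

\begin{document}

\begin{center}
{\LARGE The Differentiable Rigidity of\\[1mm] Complex Analytic Germs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{8mm}

\begin{center}
Abstract
\end{center}

For every germ $X$ of complex analytic set, with arbitrary singularities, we prove that there is a finite $k$ such that each complex germ $C^k$-equivalent to $X$ is biholomorphic to $X$, up to conjugating some of the coordinates.
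\vspace{3mm}

\noindent{\footnotesize Mathematics Subject Classification (2020). Primary: 32S15. Secondary: 32B10, 58K40, 14H20.}

\section{Introduction}

This paper answers the question of whether a finite amount of differentiability is enough to fix the analytic type of a complex singularity.

Whitney \cite{W} observed that the cross-ratio of four concurrent lines, which homeomorphisms do not see, is seen by diffeomorphisms. Ephraim \cite{E1} proved that $C^\infty$-equivalent germs are real analytically equivalent, and that two irreducible hypersurfaces so related are biholomorphic or conjugate. In \cite{E2} he treated all irreducible germs, where direct factors may be conjugated separately. Fern\'andez-Hern\'andez and Gim\'enez Conejero \cite{FG} recently dealt with certain reducible hypersurfaces, among them the plane curves having a singular branch.

Diffeomorphisms of finite class $C^k$ were taken up by Becker \cite{B}. They preserve the multiplicity already for $k=1$, by a theorem of Gau and Lipman \cite{GL}. To recover the whole analytic type there are two classical tools. Approximation theorems give a suitable $k$ for each \emph{pair} of germs. Finite determinacy removes the dependence on the second germ, but for hypersurfaces it holds only at isolated singularities. To our knowledge, the existence of a $k$ depending on one germ alone has remained open for non-isolated singularities.

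We show that such a $k$ exists for every reduced germ, with no hypothesis on its codimension, its components or its singular locus, and we describe all the complex germs in its $C^k$-class. No jet at the origin determines the germ, so the proof has to use the jets of the diffeomorphism at the neighbouring points as well.

Our frame is the elimination of terms lying in the tangent space to an orbit, as in Mather \cite{Mat}, and we combine it with two devices. Noetherian operators \cite{P} turn membership in that tangent space into a condition on orders along arcs. (Related linear statements are due to Spallek \cite{Sp}, Siu \cite{Si} and, in quantitative form, Sznajdman \cite{Sz}.) Chow equations, also called canonical equations \cite{Ch}, replace the ideal of the unknown germ, over which we have no uniform control, by an ideal whose jets a diffeomorphism does control.

The integer $k$ is not made explicit. Examples at the end show that it cannot be bounded in terms of the dimension, and that the result is false for real analytic sets. There we also classify plane branches for $k=1$. This classification is finer than the topological one, which answers a question raised in \cite{FG}.

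\section{Preliminaries}

We write $\loc_p$ for the ring of holomorphic germs at $p\in\C^n$ and $\m_p$ for its maximal ideal, omitting the index when $p=0$. The jet $j^l_p\phi$ is measured by the size of its coefficients in powers of $z-p$. Unless otherwise stated, a \emph{germ} is a reduced germ of complex analytic set at the origin. Its ideal is $I(X)$ and its complex conjugate is $\overline X$. The constants implied by $O(\,\cdot\,)$ are never required to be uniform in the germs or maps involved; only the exponents matter.

A \emph{$C^k$-equivalence} from $X$ to $Y$ is a germ of $C^k$ diffeomorphism $\Psi$ of $(\C^n,0)=(\R^{2n},0)$ with $\Psi(X)=Y$. We write $X\simeq Y$ if there is a biholomorphic one. The following results will be used.
\vspace{1mm}

\noindent{\bf A)} Consider a finite system of analytic equations $F(z,u)=0$ over $\R$ or $\C$, and series $u(z)$ without constant term. Each formal solution agrees to any given order with a convergent one \cite{A}. Moreover, for each $L$ there is $\beta$ such that, if $F(z,u(z))$ has order at least $\beta$, then $u$ agrees with a solution modulo terms of order $L$ \cite{PP}.
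\vspace{1mm}

\noindent{\bf B)} A $C^1$-equivalence maps irreducible components onto irreducible components, and preserves dimension and multiplicity at each point \cite{GL}.
\vspace{1mm}

\noindent{\bf C)} Given a real analytic germ $Z$ and $L$, there is $\beta$ such that each analytic function which is $O(|z|^\beta)$ on $Z$ is the sum of one vanishing on $Z$ and one of order at least $L$. This is Chevalley's lemma, combined with the theorem that the formal series which are flat on $Z$ form the completion of the ideal of $Z$ \cite[VI.3.5]{Mal}.
\vspace{1mm}

An irreducible complex germ $Z$ lies, by $z\mapsto(z,\bar z)$, in the irreducible germ $Z\times\overline Z$, and its regular part is maximally totally real there. So, for holomorphic $\phi(z,w)$, statement {\bf C} reads
\begin{equation}\label{complexify}
\phi(z,\bar z)=O(|z|^\beta)\ \text{on } Z\quad\Longrightarrow\quad \phi\in I(Z\times\overline Z)+(z,w)^L .
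\end{equation}
Putting $w=0$, we see that {\bf C} holds for holomorphic functions on such a $Z$.

\begin{lem}\label{approx}
Let $\K$ be $\R$ or $\C$. Let $Z_i\subset(\K^a,0)$ be finitely many $\K$-analytic germs, irreducible if $\K=\C$, and let $X_i\subset(\K^b,0)$ be the zero sets of $\K$-analytic maps $f_i$. For each $L$ there is $\beta$ with the following property. If $u:(\K^a,0)\to(\K^b,0)$ is analytic and $f_i\circ u=O(|z|^\beta)$ on $Z_i$ for all $i$, then some analytic $\tilde u=u+O(|z|^L)$ maps each $Z_i$ into $X_i$.
\end{lem}
\begin{proof}
Let $\phi$ be a component of $f_i$ and let the $e_j$ generate the ideal of $Z_i$. By {\bf C}, the equation $\phi(u)^2=\sum v_je_j$ holds for some $v_j$ without constant term, up to an order that grows with $\beta$. Apply {\bf A} to all these equations, with unknowns $u$ and $v_j$.
\end{proof}

For a $C^k$ map $\Psi$ we denote by
\[
\Psi^p(z)=\sum_{|\alpha|\le k}\frac{\partial^\alpha\Psi}{\partial z^\alpha}(p)\,\frac{(z-p)^\alpha}{\alpha!}
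\]
the holomorphic part of its Taylor polynomial at $p$. The use of holomorphic parts in this subject goes back to Ephraim.

\begin{lem}\label{hol}
Let $\Psi$ be a $C^k$-equivalence from $X$ to $Y$, and $p\in X$. If $g\in\loc_{\Psi(p)}$ vanishes on $Y$, then $g\circ\Psi^p=O(|z-p|^k)$ on $X$.
\end{lem}
\begin{proof}
Let $P$ be the full Taylor polynomial of degree $k$ at $p$, and let $\gamma(t)$ be a holomorphic arc in $X$ with $\gamma-p$ of order $\nu>0$. The series $g\circ P\circ\gamma$ in $t,\bar t$ is $o(|t|^{k\nu})$. Its part free from $\bar t$, which is $g\circ\Psi^p\circ\gamma$, therefore has order greater than $k\nu$. The valuative criterion for integral dependence \cite{LT} gives the estimate.
\end{proof}

Suppose that in some holomorphic coordinates $\C^n=\C^{n'}\times\C^{n''}$, with $n',n''\geq0$, every irreducible component of $X$ is a product $X_i'\times X_i''$. We then call
\[
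\bigcup_i X_i'\times\overline{X_i''}
\]
a \emph{partial conjugate} of $X$, and the map $(z',z'')\mapsto(z',\overline{z''})$ a \emph{partial conjugation}. Both $X$ and $\overline X$ are partial conjugates of $X$. We can now state our main result.

\begin{theo}[The Rigidity Theorem]\label{main}
For every germ $X\subset(\C^n,0)$ there is an integer $k$, depending only on $X$, such that the following conditions on a germ $Y\subset(\C^n,0)$ are equivalent:
\begin{enumerate}
\item[(i)] $Y$ is $C^k$-equivalent to $X$;
\item[(ii)] $Y$ is real analytically equivalent to $X$;
\item[(iii)] $Y\simeq X^*$ for some partial conjugate $X^*$ of $X$.
\end{enumerate}
Finitely many partial conjugates suffice in {\rm (iii)}.
\end{theo}

Clearly (iii) implies (ii), and (ii) implies (i). Sections 3 to 6 prove that (i) implies (iii). We leave aside the trivial cases $X=\{0\}$ and $X=\C^n$.

\section{The Tangent Space and its Equations}

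In this section and the next we fix $f=(f_1,\dots,f_r)\in\m\loc^r$. Let $\I$ be the ideal sheaf generated by the $f_j$, and consider the coherent sheaves with stalks
\[
T_p=df(\loc_p^n)+\I_p\loc_p^r,\qquad \D_p=\{\xi\in\loc_p^n;\ df\cdot\xi\in\I_p\loc_p^r\}.
\]
Thus $T=T_0$ is the extended tangent space to the contact orbit of $f$. Choose a minimal primary decomposition $T=\bigcap T_\pp$ in $\loc^r$. The zero sets $V$ of the primes $\pp$ will be called the \emph{associated germs}.

\begin{lem}\label{tangent}
Each vector field $\xi\in\D_0$ is tangent to each associated germ.
\end{lem}
\begin{proof}
Write $\xi(f)=Mf$, with $M$ a matrix, and put $\nabla h=\xi(h)-Mh$. Since $\xi$ preserves $\I_0$, and $\nabla(\eta(f))=[\xi,\eta](f)+\eta(M)f$ for every vector field $\eta$, the operator $\nabla$ acts on $\loc^r/T$. By the Leibniz rule it preserves the submodule of elements killed by a power of $\pp$. Hence $\xi$ preserves the annihilator of this submodule. In characteristic zero it then preserves the radical of that ideal, which is $\pp$.
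\end{proof}

For each associated germ $V$ of dimension $d>0$, fix linear coordinates $z=(x,y)\in\C^d\times\C^{n-d}$ with $z=O(|x|)$ on $V$. Then $x:V\to\C^d$ is a finite branched covering. Let $\Delta\in\C\{x\}$ be the discriminant of a linear form separating its generic fibre. For $w\in\C^d\setminus\{0\}$, the \emph{arcs over $w$} are parametrizations $p(t)$ of the finitely many branches of $V\cap\{x\in\C w\}$. Fix $s\ge2$, larger than the orders of all the $\Delta$, with $\pp^s\loc^r\subset T_\pp$ for all $\pp$.

\begin{prop}\label{test}
There are an integer $c$ and, for each associated germ $V$ of positive dimension, finitely many differential operators $D:\loc^r\to\loc_V$ of order less than $s$, with the following properties.
\begin{enumerate}
\item[(a)] If $p\in V$ is near $0$ and $h\in T_p$, then $Dh(p)=0$.
\item[(b)] Let $h\in\m^s\loc^r$ and $R\ge c$. Suppose that for each $V$ there is a Zariski dense set of vectors $w$ such that, for each arc $p=p(t)$ over $w$, there are points $p_1=p_1(t)\in V$ with
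\[
p_1-p=O(|p|^s),\qquad Dh(p_1)=O(|p|^R)\ \text{ for all } D.
\]
Then $h\in T+\m^{R-c}\loc^r$.
\end{enumerate}
\end{prop}
\begin{proof}
We recall the construction of Noetherian operators. Let $K$ be the field of fractions of $\loc_V=\loc/\pp$. The expansion $\phi\mapsto\sum_\alpha(\partial_y^\alpha\phi)|_V\,\eta^\alpha/\alpha!$ defines a local homomorphism
\[
\loc_\pp/\pp^s\loc_\pp\longrightarrow K[\eta_1,\dots,\eta_{n-d}]/(\eta)^s .
\]
It is bijective on residue fields. It is onto on cotangent spaces, because the minimal polynomial of $y_i|_V$ over $\C\{x\}$ is separable. As $\loc_\pp$ is regular of dimension $n-d$, the two rings have the same length, so the map is an isomorphism. The localization of $T_\pp$ thus corresponds to a $K$-subspace of $(K[\eta]/(\eta)^s)^r$. Taking linear equations for this subspace and clearing denominators, we get $\C\{x\}$-linear operators
\[
Dh=\sum_{|\alpha|<s}c_\alpha\cdot(\partial_y^\alpha h)|_V,\qquad c_\alpha\in\loc_V^r,
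\]
whose common kernel is $T_\pp$. On a fixed neighbourhood of $0$ they kill the products of generators of $T$ by monomials of degree less than $s$. This gives (a).

To prove (b), let $b$ run over generators of the $\C\{x\}$-module $\loc_V$. Choose $w$ in the given dense set, outside the zeros of the initial forms of $\Delta$, of the non-zero norms of the $Dh$, and of the non-zero traces ${\rm Tr}(b\,Dh)$. Let $p$ be on an arc over $w$, with $x(p)=\tau w$, and let $\phi=Dh\ne0$.

For a small fixed $\epsilon$, the part of $V$ over the ball $|x-\tau w|<\epsilon|\tau|$ consists of disjoint graphs, on which $\phi$ has no zero. They are uniformly Lipschitz over the ball of half the radius, by Cauchy's estimates. Distinct points of a fibre are at a distance at least a constant times $|\Delta|$, which is much larger than $|\tau|^s$. Hence $p$ and $p_1$ lie on the same graph. After scaling $\phi$, the function $-\log|\phi|$ is positive and harmonic on this graph. Its value at $p$ is $O(\log|\tau|^{-1})$, by the condition on the norm. Harnack's inequality gives
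\[
\log|\phi(p_1)|-\log|\phi(p)|=O(|\tau|^{s-1}\log|\tau|^{-1}).
\]
So $Dh(p)=O(|\tau|^R)$ on all the arcs over $w$. Summing over the fibre and using the choice of $w$, we find that all the traces ${\rm Tr}(b\,Dh)$ lie in $(x)^R$.

These traces embed $\loc^r/T_\pp$ in a free $\C\{x\}$-module of finite rank. By the Artin--Rees lemma, $h\in T_\pp+\m^{R-c}\loc^r$ with $c$ independent of $h$ and $R$. If $\pp=\m$, then $h\in T_\pp$ by the choice of $s$. The same lemma, applied to $\loc^r/T\subset\bigoplus\loc^r/T_\pp$, now gives (b) with a larger $c$.
\end{proof}

\section{Elimination of Terms of High Order}

We say that $g\in\loc^r$ is \emph{$\kappa$-close} to $f$ if for every $p\neq0$ near $0$ there is a polynomial map $H_p:\C^n\to\C^n$ such that
\begin{equation}\label{close}
j_p^\kappa(H_p-\id)=O(|p|^\kappa),\qquad g\circ H_p\in(\I_p+\m_p^{\kappa+1})\loc_p^r .
\end{equation}
No regularity in $p$ is assumed. The next lemma linearizes this condition. Its point is that $\kappa$ stays fixed while the order of $g-f$ grows.

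\begin{lem}\label{linear}
For each non-constant arc $p=p(t)$ through $0$ in an associated germ $V$ there is $\kappa_0$ with the following property. Let $\kappa\ge\kappa_0$, $N\ge3\kappa$ and $h\in\m^N\loc^r$, and suppose that $g=f+h$ is $\kappa$-close to $f$. Then there are points $p_1=p_1(t)\in V$ with
\[
p_1-p=O(|p|^\kappa),\qquad Dh(p_1)=O(|p|^{2N-4\kappa})\ \text{ for all } D.
\]
\end{lem}
\begin{proof}
Given $l$, consider the pairs $u=(\zeta,M)$ formed by an $n$-vector and an $r\times r$ matrix of polynomials in $z-p$ of degree at most $l$. Put
\[
\Phi_p(u)=j_p^l\big(f\circ(\id+\zeta)-(1+M)f\big).
\]
This is holomorphic in $p$ and in the coefficients of $u$, on a fixed neighbourhood of $(0,0)$.

\emph{Choice of $l$.} Let $\D(p)\subset\C^n$ be the space of values at $p$ of the elements of $\D_p$. Let $\D^l(p)\supset\D(p)$ be the space of values $\zeta(p)$, for $(\zeta,M)\in\ker d\Phi_p(0)$. A vector $v$ lies in $\D^l(p)$ exactly when
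\[
df\cdot v\in\m_p\,df(\loc_p^n)+(\I_p+\m_p^{l+1})\loc_p^r .
\]
By Krull's theorem, for each $p$ we have $\D^l(p)=\D(p)$ when $l$ is large. Along the arc, the dimensions of all these spaces are given by ranks of countably many matrices, holomorphic in $t$ on a fixed disc. Take $t_0$ at which all the ranks are generic, and $l\geq s$ giving equality at $p(t_0)$. Then $\D^l(p(t))=\D(p(t))$ for all small $t\ne0$.

\emph{The zeros of $\Phi_p$.} The small zeros with $\zeta(p)=0$ form a neighbourhood of the identity in the isotropy group of $j^l_pf$, for the action $f\mapsto(1+M)^{-1}f\circ(\id+\zeta)$ on $l$-jets. So they form a manifold, whose tangent space is the part of $\ker d\Phi_p(0)$ where $\zeta(p)=0$. Choose, among fixed generators of $\D$, fields $\xi_j$ whose values are a basis of $\D(p)$. The maps $\psi_a=\exp(\sum a_j\xi_j)$ satisfy $f\circ\psi_a=M_af$, with $M_a$ holomorphic in $a$ and $M_0=1$, and they preserve $V$ by Lemma \ref{tangent}. Composing them with the isotropy group, we obtain a germ of manifold
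\[
S_p\subset\{u;\ \Phi_p(u)=0,\ p+\zeta(p)\in V\},\qquad \dim S_p=\dim\ker d\Phi_p(0).
\]

Put $\varrho=|p|$. A minor of $d\Phi_{p(t)}(0)$ of generic rank selects components $\Phi'_p$ of $\Phi_p$ and a splitting $u=(u',u'')$ of the variables, such that $Q=\partial_{u'}\Phi'_p(0)$ satisfies $|Q^{-1}|\le\varrho^{-e}$ for some $e\geq1$. For small $t$ and $|u''|\le\varrho^{2e+2}$, the map $u'\mapsto u'-Q^{-1}\Phi'_p(u)$ sends the ball $|u'|\le\varrho^{e+1}$ into itself, with Lipschitz constant $O(\varrho)$. Its fixed point $\theta(u'')$ is holomorphic in $u''$, and
\begin{equation}\label{dist}
|u'-\theta(u'')|\le2\varrho^{-e}|\Phi_p(u)| .
\end{equation}
The graph of $\theta$ is connected, contains $S_p$ and has the same dimension. By analytic continuation, $\Phi_p=0$ and $p+\zeta(p)\in V$ on the whole graph.

By Cramer's rule we may also take $e$ so large that the linear equation $j^l_p(Mf)=v$, whenever solvable, has a solution with $|M|\le\varrho^{-e}|v|$. We put $\kappa_0=\max(l,3e+3)$.

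\emph{The estimate.} Write $H=j^l_pH_p=\id+\zeta$. By \eqref{close} we have $j^l_p(g\circ H-f)=j^l_p(Mf)$ for some $M=O(\varrho^{\kappa-e})$. Then $u=(\zeta,M)$ satisfies $|u|\le\varrho^{2e+2}$ and
\[
\Phi_p(u)=-j_p^l(h\circ H)=O(\varrho^{N-l}).
\]
By \eqref{dist} there is a point $(\zeta_0,M_0)$ of the graph at a distance $O(\varrho^{N-2\kappa})$ from $u$. Put $G=\id+\zeta_0$ and $p_1=G(p)$. Then $p_1\in V$ and $p_1-p=O(\varrho^\kappa)$.

Since $f\circ G\equiv(1+M_0)f$ modulo $\m_p^{l+1}$, composition with $G$ maps $\I_{p_1}+\m_{p_1}^{l+1}$ onto $\I_p+\m_p^{l+1}$. Writing $H\circ G^{-1}=\id+\eta$, we get
\[
g\circ(\id+\eta)-f\in(\I_{p_1}+\m_{p_1}^{l+1})\loc_{p_1}^r,\qquad j^l_{p_1}\eta=O(\varrho^{N-2\kappa}).
\]
The derivatives of $h$ of order at most $l+1$ are also $O(\varrho^{N-2\kappa})$. By Taylor's formula, the $l$-jets at $p_1$ of $g\circ(\id+\eta)-f$ and of $h+df\cdot\eta$ differ by $O(\varrho^{2N-4\kappa})$. So $j^l_{p_1}h$ lies within this distance of $j^l_{p_1}T_{p_1}$, and Proposition \ref{test}(a) finishes the proof.
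\end{proof}

\begin{prop}\label{elim}
There are $\kappa$ and $N_0$, depending only on $f$, such that if $g$ is $\kappa$-close to $f$ and $g-f\in\m^{N_0}\loc^r$, then $g\circ\sigma=Mf$ for a biholomorphism $\sigma$ of $(\C^n,0)$ and an invertible matrix $M$ over $\loc$.
\end{prop}
\begin{proof}
The space $\C^d$ is not a countable union of proper algebraic subsets. Hence there is $\kappa\ge s$ such that, for each $V$, the vectors $w$ all of whose arcs have $\kappa_0\le\kappa$ are Zariski dense.

Let $h=g-f\in\m^N\loc^r$ with $N$ large. By Lemma \ref{linear} and Proposition \ref{test}, we have $h\in T+\m^{2N-c}\loc^r$, for a new constant $c\ge1$ depending only on $f$. By the Artin--Rees lemma we may also assume that $T\cap\m^N\loc^r\subset\m^{N-c}T$. So
\[
h\equiv df\cdot\xi+Mf \pmod{\m^{2N-c}},
\]
where the entries of $\xi$ and $M$ lie in $\m^{N-c}$. Then $g_1=(1+M)^{-1}\,g\circ(\id-\xi)$ satisfies $g_1-f\in\m^{2N-2c}\loc^r$. If $N-c\ge2\kappa$, the $\kappa$-jets at $p$ of the maps $(\id-\xi)^{-1}\circ H_p$ show that $g_1$ is again $\kappa$-close to $f$.

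With $N_0=3\kappa+2c$ this step can be repeated indefinitely, and the transformations converge formally. Their limit solves $g\circ\sigma=Mf$ with $d\sigma(0)=1$ and $M(0)=1$. By {\bf A} there is a convergent solution of the same kind.
\end{proof}

\section{Chow Equations}

Let $Z$ be a germ of pure dimension $d$ and multiplicity $\mu$ at a point $p$. A holomorphic map $u=(\pi,\lambda):(\C^n,p)\to\C^d\times\C$ is \emph{transversal} to $Z$ if $z-p=O(|\pi(z)-\pi(p)|)$ on $Z$. Then $\pi|_Z$ is a branched covering of degree $\mu$, and
\[
W(x,\tau)=\prod_{z\in Z,\ \pi(z)=x}(\tau-\lambda(z))
\]
has holomorphic coefficients (see \cite{Ch}). The \emph{Chow equation} $F^Z_{u,p}=W(\pi,\lambda)\in\loc_p$ vanishes on $Z$. We call the discriminant of $W$ the discriminant of $(Z,u)$.

\begin{lem}\label{chow}
Let $Z$ and $Z'$ be germs at $p$ with the same pure dimension and the same multiplicity $\mu$. Suppose that every element of $I(Z')$ is $O(|z-p|^\beta)$ on $Z$.
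\begin{enumerate}
\item[(a)] If $u$ is transversal to both and the discriminant of $(Z,u)$ has order at most $b$ at $\pi(p)$, then $F^{Z'}_{u,p}\equiv F^Z_{u,p}$ modulo $\m_p^{\beta-b}$.
\item[(b)] For some $b$ depending only on $Z$, each point $z$ of either germ is at a distance $O(|z-p|^{(\beta-b)/\mu})$ from the other.
\end{enumerate}
\end{lem}
\begin{proof}
The polynomial $W'-W$ has degree less than $\mu$ in $\tau$. At a root $\lambda(z)$ of $W$ it takes the value $F^{Z'}_{u,p}(z)=O(|x-\pi(p)|^\beta)$. Solving the Vandermonde system, we see that its coefficients, multiplied by the discriminant, have order at least $\beta$. This proves (a).

Fix a linear transversal $(\pi_0,\lambda_0)$ for $Z$ whose discriminant has finite order $b$. For nearby linear maps the order is at most $b$. Choose $\pi$ near $\pi_0$ and transversal to $Z'$. Choose $(n-1)\mu+1$ linear forms $\lambda_j$ near $\lambda_0$, any $n$ of which are independent. Given $z$ near $p$, pick for each $j$ a point $z_j\in Z$ over $\pi(z)$ minimizing $|\lambda_j(z-z_j)|$. Some point is picked $n$ times, so
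\[
{\rm dist}(z,Z)^\mu=O\big(\max_j|F^Z_{(\pi,\lambda_j),p}(z)|\big).
\]
The same holds for $Z'$, and (b) follows from (a).
\end{proof}

When $p=0$ we write $F^Z_u$. We recall how this function varies. If $v$ is uniformly close to $u$ on a ball around $0$, then $v$ is transversal, and $F_v^Z$ and its discriminant are defined on fixed neighbourhoods and depend holomorphically on $v$. Suppose that $v$ is also transversal at a point $p\in Z$ of that neighbourhood. Then $F^Z_v$ is the product of $F^Z_{v,p}$ and a factor coming from the other points of the fibre through $p$. This factor is a unit if the last component of $v$ separates $p$ from those points. The discriminant at $p$ divides the one defined at $0$.

Let now $X$ be irreducible. Fix a linear transversal $u_0$ whose discriminant has finite order $b$. Let $\mathcal U$ be the convex set of polynomial maps at a distance less than a small $\epsilon$ from $u_0$ on the closed unit ball. The $F^X_v$, for $v\in\mathcal U$, generate an ideal sheaf $\mathcal C$ whose zero set is $X$. By the Noetherian property of coherent sheaves, finitely many of them, say $F^X_{u_1},\dots,F^X_{u_r}$, generate $\mathcal C$ on a neighbourhood of $0$. All these data depend only on $X$.

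\begin{lem}\label{transfer}
Let $L\geq2$, and let $\Psi=\id+O(|z|^L)$ be a $C^L$-equivalence from $X$ to $Y$. Put $H_p=j_p^{L-1}\Psi^p$. Then, for all $j$ and all $p$ near $0$,
\[
F^Y_{u_j}\equiv F^X_{u_j}\pmod{\m^{L-b}},\qquad F^Y_{u_j}\circ H_p\in\mathcal C_p+\m_p^{L-b}.
\]
\end{lem}
\begin{proof}
Since $d\Psi(0)=1$, each $u_j$ is transversal to $Y$. The polynomial $H_p$ tends to the identity as $p\to0$, so $u_j\circ H_p\in\mathcal U$ for small $p$. We may assume $p\in X$, since otherwise $\mathcal C_p=\loc_p$. By {\bf B} and Lemma \ref{hol}, the germs of $X$ and $Z'=H_p^{-1}(Y)$ at $p$ satisfy the hypotheses of Lemma \ref{chow} with $\beta=L$.

Consider the maps $v\in\mathcal U$ of degree at most that of $u_j\circ H_p$. Those whose discriminant has order greater than $b$ at the image of $p$ form an analytic subset, which does not contain $u_0$. Hence there is $v$, arbitrarily close to $u_j\circ H_p$, which lies outside this subset and is transversal to $X$ and $Z'$ at $p$. Perturbing its last component, we may assume that it separates $p$ from the other points of its fibre in $X$.

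Then $F^X_{v,p}\in\mathcal C_p$, and Lemma \ref{chow}(a) gives $F^{Z'}_{v,p}\in\mathcal C_p+\m_p^{L-b}$. The function $F^Y_{v\circ H_p^{-1}}\circ H_p$ is a multiple of $F^{Z'}_{v,p}$, so it lies in the same ideal. This is a closed condition on a finite jet. Letting $v$ tend to $u_j\circ H_p$, we obtain the second assertion. For $p=0$ we have $H_0=\id$, and the same limit in the congruence of Lemma \ref{chow}(a) gives the first.
\end{proof}

This proves the theorem for equivalences that are very tangent to the identity.

\begin{prop}\label{unipotent}
For every germ $X$ there is $L\geq 2$ such that, if $\Psi=\id+O(|z|^L)$ is a $C^L$-equivalence from $X$ to $Y$, then $Y\simeq X$.
\end{prop}
\begin{proof}
Make the above construction for each irreducible component $X_i$, and let $b$ be the largest of the orders obtained. Let $f$ be the list of all products having one factor $F^{X_i}_{u_j}$ for each $i$. Let $g$ be the corresponding list for the components $Y_i=\Psi(X_i)$. Then $f^{-1}(0)=X$ and $g^{-1}(0)\supset Y$.

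Take $\kappa$ and $N_0$ from Proposition \ref{elim}, and $L>2\kappa+N_0+b$. We have $j^\kappa_p(H_p-\id)=O(|p|^{L-\kappa})$. By Lemma \ref{transfer}, $g$ is $\kappa$-close to $f$ and $g-f\in\m^{N_0}\loc^r$. Hence $Y\subset\sigma(X)$ for a biholomorphism $\sigma$. By {\bf B} these two germs have the same number of components in each dimension. Descending induction on the dimension shows that they have the same components.
\end{proof}

\section{Passage to an Arbitrary $C^k$-equivalence}

The difficulty that remains is that neither the linear nor the antilinear part of $d\Psi(0)$ need be invertible. We will see that this forces the components of $X$ to split. For the study of direct factors through endomorphisms, compare \cite{E2} and \cite{HM}.

\begin{lem}\label{split}
Let $X_i\subset(\C^n,0)$ be finitely many germs. Let $B:(\C^n\times\C^n,0)\to(\C^n,0)$ be holomorphic, with linear part $Aa+(1-A)b$, and suppose that $B(X_i\times X_i)\subset X_i$ for all $i$. Write $\C^n=E'\oplus E''$, with $A$ invertible on $E'$ and nilpotent on $E''$. Then a biholomorphism tangent to the identity takes every $X_i$ to a product $X_i'\times X_i''\subset E'\times E''$.
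\end{lem}
\begin{proof}
A formal map $e$ fixing $0$ acts on each algebra $\loc/\m^j$. This algebra is the direct sum of the image of a high power of $e^*$, a subalgebra, and of its kernel, an ideal. The projection onto the image is an algebra homomorphism and a polynomial in $e^*$. These projections define an idempotent formal map $e^\infty$. It maps into itself every formal subspace that $e$ does, and its linear part is the analogous projection for $de(0)$.

Let $\pi',\pi''$ be the projections onto $E',E''$. For $e(a,b)=(B(a,b),b)$, the first component of $e^\infty$ has linear part $\pi'a+\pi''b$. By {\bf A} we may therefore assume that $A=\pi'$.

Put $e_1(z)=B(z,0)$, $e_2(z)=B(0,z)$ and $\varepsilon_j=e_j^\infty$. The formal coordinates $\pi'\varepsilon_1(z)+\pi''(z-\varepsilon_1(z))$ conjugate $\varepsilon_1$ to $\pi'$, and similarly for $\varepsilon_2$. So their images $S'$ and $S''$ are formal manifolds tangent to $E'$ and $E''$. The maps
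\[
\varepsilon=(\varepsilon_1,\varepsilon_2):\C^n\to S'\times S'',\qquad B:S'\times S''\to\C^n
\]
are formal isomorphisms. The first sends $X_i$ into the formal scheme $W_i=(X_i\cap S')\times(X_i\cap S'')$, and the second sends $W_i$ into $X_i$. An automorphism of a Noetherian ring that maps an ideal into itself maps it onto itself. Hence $\varepsilon(X_i)=W_i$.

The formal manifolds $N'=\varepsilon_2^{-1}(0)$ and $N''=\varepsilon_1^{-1}(0)$ correspond under $\varepsilon$ to $S'\times0$ and $0\times S''$. We thus have a formal isomorphism $\C^n\to N'\times N''$, tangent to the identity, taking each $X_i$ onto $(X_i\cap N')\times(X_i\cap N'')$. By {\bf A}, it only remains to show that $N'$ and $N''$ converge.

This is the usual stable manifold argument. Write $e_1(u,v)=(u+R'(u,v),R''(u,v))$ on $E'\times E''$, with $R'$ and $R''$ of order at least $2$. Consider the holomorphic maps $\phi$ from the ball $|v|<\epsilon$ to the ball $|u|\le\epsilon$, with $\phi(0)=0$. By the Schwarz lemma, for small $\epsilon$ the operator
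\[
\phi\longmapsto\phi\big(R''(\phi(v),v)\big)-R'(\phi(v),v)
\]
is a contraction of this space in the uniform norm. The graph of its fixed point is tangent to $E''$ and is mapped into itself by $e_1$, with zero linear part. So $\varepsilon_1$ vanishes on this graph, which must be $N''$. The same argument applies to $N'$.
\end{proof}

\begin{prop}\label{conjugate}
For every germ $X$ there are an integer $k_0$ and finitely many partial conjugations $\Lambda$ of $X$ with the following property. If $\Psi$ is a $C^{k_0}$-equivalence from $X$ to a germ $Y$, then for one of these $\Lambda$ the complex linear part of $d(\Lambda\circ\Psi^{-1})(0)$ is invertible.
\end{prop}
\begin{proof}
Let $P(z,\bar z)$ be the Taylor polynomial of $\Psi$ of degree $k_0$. Its complexification ${\bf P}(z,w)=(P(z,w),\overline P(w,z))$, where $\overline P$ has the conjugate coefficients, is a biholomorphism of $(\C^{2n},0)$. Let $X_i$ be a component of $X$, and put
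\[
Y_i=\Psi(X_i),\qquad Z=X_i\times\overline{X_i},\qquad Z'={\bf P}^{-1}(Y_i\times\overline{Y_i}).
\]
Each $\phi\in I(Z')$ satisfies $\phi(z,\bar z)=O(|z|^{k_0})$ on $X_i$. By \eqref{complexify} and {\bf B}, Lemma \ref{chow}(b) applies. So each point $\zeta$ of $Z$ or $Z'$ is at a distance $O(|\zeta|^\gamma)$ from the other germ, where $\gamma$ depends only on $X$ and $k_0$ and tends to infinity with $k_0$. Define
\[
B(a,b)={\rm pr}_1\,{\bf P}^{-1}\big({\rm pr}_1{\bf P}(a,0),\ {\rm pr}_2{\bf P}(b,0)\big).
\]
For $a,b\in X_i$, the argument of ${\bf P}^{-1}$ is at a distance $O(|(a,b)|^\gamma)$ from the product $Y_i\times\overline{Y_i}$. Hence $B(a,b)$ is at such a distance from $X_i$. If $k_0$ is large, Lemma \ref{approx} gives a holomorphic map with the same linear part as $B$ that sends each $X_i\times X_i$ into $X_i$.

Since $B(a,a)=a$, this linear part is $Aa+(1-A)b$, where $A$ is the product of the complex linear parts of $d\Psi(0)^{-1}$ and $d\Psi(0)$. Let $J$ be multiplication by $\sqrt{-1}$, and let $J_\Psi=d\Psi(0)^{-1}J\,d\Psi(0)$. Then
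\[
A=\tfrac14(1-JJ_\Psi)(1-J_\Psi J)=-\tfrac14(J_\Psi+J)^2,\qquad 1-A=-\tfrac14(J_\Psi-J)^2 .
\]
So $A$ commutes with $J$ and $J_\Psi$, and both preserve $E'$ and $E''$. Moreover $J_\Psi+J$ is invertible on $E'$, and $J_\Psi-J$ is invertible on $E''$.

Lemma \ref{split} provides a partial conjugation $\Lambda$ for which $J_\Lambda$ equals $J$ on $E'$ and $-J$ on $E''$. Therefore $\det(J_\Psi+J_\Lambda)\ne0$. This is the required condition, because the complex linear part in question is $\frac12\,d\Lambda(0)(1-J_\Lambda J_\Psi)\,d\Psi(0)^{-1}$.

Finally, as $\Lambda$ runs over all partial conjugations of $X$, the conditions $\det(\,\cdot+J_\Lambda)\neq0$ define Zariski open sets of real matrices. Finitely many of them have the same union as the whole family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Psi$ be a $C^k$-equivalence from $X$ to $Y$, with $k\ge k_0$. By Proposition \ref{conjugate}, after replacing $X$ by one of finitely many partial conjugates, we may assume that the holomorphic part $\chi=(\Psi^{-1})^0$ is a biholomorphism. We claim that then $Y\simeq X$, if $k$ exceeds a bound depending only on this new $X$. The largest of the finitely many bounds will prove the theorem.

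Let $L$ be given by Proposition \ref{unipotent}, and let $f$ be a list of generators of $I(X)$. By Lemma \ref{hol}, $f\circ\chi=O(|z|^k)$ on $Y$. Hence $f\circ u=O(|z|^k)$ on $X$, where $u$ is the Taylor polynomial of degree $k$ of $\chi\circ\Psi$. For large $k$, Lemma \ref{approx} over $\R$ gives a real analytic map
\[
\Sigma=\chi\circ\Psi+O(|z|^L),\qquad\Sigma(X)\subset X.
\]
It is a diffeomorphism, and $\Sigma(X)=X$ by the Noetherian property. So $\chi\circ\Psi\circ\Sigma^{-1}=\id+O(|z|^L)$ is a $C^L$-equivalence from $X$ to $\chi(Y)$. Proposition \ref{unipotent} gives $\chi(Y)\simeq X$.
\end{proof}

\section{Conjugate Germs and Changes of Embedding}

In the most familiar cases there are only two partial conjugates.

\begin{cor}\label{two}
Let $X$ be a plane curve, an irreducible hypersurface, or an irreducible germ with an isolated singularity. There is $k$ such that a germ $Y$ is $C^k$-equivalent to $X$ if and only if $Y\simeq X$ or $Y\simeq\overline X$.
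\end{cor}
\begin{proof}
A plane branch that is a product in $\C\times\C$ is an axis, which conjugation leaves fixed. In the other two cases, if $X=X'\times X''$, one of the factors is smooth and so is equivalent to its conjugate.
\end{proof}

The corollary concerns the germs and not the given diffeomorphism, as the automorphism $(x,\bar y)$ of the node shows. For a plane branch, it reduces $C^k$-equivalence with $k$ large to a comparison, up to conjugation, of the normal forms of Hefez and Hernandes \cite{HH}.

The integer $k$ can also be made independent of the ambient space. We use the theorem of Spallek and Siu \cite{Sp,Si}: for each germ there is $k$ such that the restriction to it of a $C^k$ function, if holomorphic on the regular part, is holomorphic.

\begin{cor}
For every germ $X\subset(\C^n,0)$ there is $k$ with the following property. If $m\ge n$ and $Y\subset(\C^m,0)$ is $C^k$-equivalent to $X\times0$, then $Y$ is isomorphic, as an analytic space, to a partial conjugate of $X$.
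\end{cor}
\begin{proof}
Let $\Psi$ take $X\times0$ to $Y$, and put $W=d\Psi(0)(\C^n\times0)$. A real basis $e_1,\dots,e_{2q}$ of a complement of $W\cap JW$ in $W$ is independent over $\C$ modulo $W\cap JW$. Sending $e_{q+j}$ to $\sqrt{-1}$ times the image of $e_j$, we obtain a complex linear map $\pi:\C^m\to\C^n$ that is injective on $W$.

Then $\pi|_Y$ is injective, and $\pi(Y)$ is an analytic germ $C^k$-equivalent to $X$. So $\pi(Y)$ is biholomorphic to one of finitely many partial conjugates. The inverse of $\pi|_Y$ is the restriction of a $C^k$ map and has an analytic graph. It is therefore holomorphic on the regular part, and holomorphic everywhere if $k$ is large.
\end{proof}

\section{Some Examples}

The first three examples mark the limits of Theorem \ref{main}.

\begin{example}
\emph{The integer $k$ is unbounded for $n=2$.} Let $f_a=x^d+y^d+a(xy)^{d-2}$, with $d\ge5$ and $0\le a\le1$. The derivatives of order $j$ of the vector field $-(xy)^{d-2}\,\overline{\nabla f_a}/|\nabla f_a|^2$ are $O(|z|^{d-3-j})$. Its flow is thus a $C^{d-4}$-equivalence between the curves $f_0=0$ and $f_1=0$. Their Tjurina numbers are $(d-1)^2$ and $(d-1)^2-1$, so they are neither biholomorphic nor conjugate.
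\end{example}

\begin{example}
\emph{There is no real analogue.} On $\R^3$, let $f_a=(x^2+y^2)^2-z^4+ax^N$, with $N\ge5$. The same construction gives a $C^{N-4}$-equivalence between the quadratic cone $\{f_0=0\}=\{x^2+y^2=z^2\}$ and $\{f_1=0\}$. The function $f_1$ has an isolated complex critical point, so it is irreducible. As it changes sign, it generates the ideal of its real zero set. Its order is $4$, so for no $N$ is this set analytically equivalent to the cone.
\end{example}

\begin{example}
\emph{Partial conjugates are needed for reducible isolated singularities.} Let $\ell_1,\dots,\ell_4\subset\C^2$ be lines through $0$ with non-real cross-ratio. The surface $X=\bigcup\ell_i\times\ell_i$ lies on the quadric $\det(z',z'')=0$. Its partial conjugate $\bigcup\ell_i\times\overline{\ell_i}$ lies on no quadric, since a quadric would yield a projectivity taking each $\ell_i$ to $\overline{\ell_i}$. Hence this cone is biholomorphic neither to $X$ nor to $\overline X$.
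\end{example}

We close with the opposite end of the scale. It is suggested in \cite{FG} that the $C^1$ classification of plane curves may coincide with the topological one. For branches the exact answer is the following.

\begin{prop}
Let $X$ and $Y$ be singular plane branches with characteristic exponents $m<\beta_1<\dots<\beta_g$, parametrized by
\[
\varphi(t)=\Big(t^m,\sum_{j\ge\beta_1}a_jt^j\Big),\qquad \psi(t)=\Big(t^m,\sum_{j\ge\beta_1}b_jt^j\Big).
\]
They are $C^1$-equivalent if and only if there are $\alpha,\rho\in\C^*$ such that either $b_{\beta_i}=\alpha\rho^{\beta_i}a_{\beta_i}$ for all $i$, or $b_{\beta_i}=\alpha\rho^{\beta_i}\overline{a_{\beta_i}}$ for all $i$.
\end{prop}
\begin{proof}
A $C^1$-equivalence $\Psi$ preserves the tangent line. So $d\Psi(0)(x,y)=(Px+P'y,Qy)$, with $P,P',Q$ real linear and $P,Q$ invertible. Write $\Psi\circ\varphi=\psi\circ\tau$. Then $\tau=\tau_0(1+o(1))$, where $\tau_0(t)$ is a continuous $m$-th root of $P(t^m)$. If $\zeta^m=1$, then $\tau_0(\zeta t)=\zeta^{\epsilon}\tau_0(t)$, where $\epsilon=\pm1$ is the sign of $\det P$.

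Given $\beta=\beta_i$, choose $\zeta$ such that $\beta$ is the first characteristic exponent with $\zeta^\beta\ne1$. Then
\[
\varphi(\zeta t)-\varphi(t)=\big(0,\ a_\beta(\zeta^\beta-1)t^\beta+o(|t|^\beta)\big).
\]
Comparing the first coordinates of the images of these two points, we get $\tau(\zeta t)=\zeta^\epsilon\tau(t)+O(|t|^{\beta-m+1})$. As $\beta_1>m$, the leading terms of the second coordinates then give
\begin{equation}\label{c1}
b_\beta(\zeta^{\epsilon\beta}-1)\,\tau_0(t)^\beta=Q\big(a_\beta(\zeta^\beta-1)t^\beta\big).
\end{equation}
Raising this to the power $m$, on $|t|=1$, we obtain an identity of Laurent polynomials $(c_1t^m+c_2t^{-m})^\beta=(c_3t^\beta+c_4t^{-\beta})^m$, where $Px=c_1x+c_2\bar x$. A zero in $\C^*$ would have multiplicity both $\beta$ and $m$. So there is none, and $P$ and $Q$ are both complex linear or both antilinear. Thus $\tau_0(t)=t/\rho$ and $Qy=\alpha y$, or $\tau_0(t)=\bar t/\rho$ and $Qy=\alpha\bar y$. Now \eqref{c1} is the stated condition.

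Conversely, after a diagonal linear map and possibly a conjugation, we may assume $a_{\beta_i}=b_{\beta_i}$ for all $i$. Define $h$ on $X$ by $h(\varphi(t))=\sum(b_j-a_j)t^j$. We claim that $h(z)-h(z')=o(|z-z'|)$ as $z,z'\to0$ in $X$. For points with the same $x$ this follows from the equality of the characteristic coefficients. The general case reduces to that one by lifting the segment from $x(z')$ to $x(z)$, because $dy/dx$ and $dh/dx$ tend to $0$.

Hence $h$, with the differential $(dh/dx)\,dx$ extended by zero at the origin, is a Whitney field of class $C^1$ on $X$. By Whitney's extension theorem it extends to a $C^1$ function with $dh(0)=0$. The map $(x,y)\mapsto(x,y+h(x,y))$ takes $X$ onto $Y$.
\end{proof}

So the two classifications agree for branches with at most two Puiseux pairs, while for $g\ge3$ there are $g-2$ complex moduli. For instance, the branches
\[
(t^8,\ t^{12}+t^{14}+c\,t^{15}),\qquad c\in\C^*,
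\]
are all topologically equivalent, but those with parameters $c$ and $c'$ are $C^1$-equivalent only when $c'=\pm c$ or $c'=\pm\bar c$.

\end{document}
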